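\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Cx}{{\mathbb C}}
\newcommand{\diff}[1]{{\rm Diff}(\Cx^{#1},0)}
\newcommand{\diffh}[1]{\widehat{\rm Diff}(\Cx^{#1},0)}
\newcommand{\hs}{\hat{\sigma}}

\newtheorem*{main}{Main Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Euler's series and formal conjugations]
{Euler's series and the extension of formal conjugations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Rib\'on proved that in every dimension $n\geq 2$ there are formally conjugated
germs of analytic diffeomorphism having no conjugation that is transversally
formal along the fixed points set. We give a one page proof with an explicit
pair of germs: Euler's divergent series can be read off from the first
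transversal derivative of any conjugation between them. As a separate
complement, we give a short proof of Rib\'on's results for unfoldings of
tangent to the identity diffeomorphisms.

Keywords: formal classification, transversally formal series, Euler's series,
saddle-node, unfolding.

\section{Introduction}
The changes of coordinates that put an analytic dynamical system in normal form
are often divergent. The oldest model for this behavior is Euler's equation.
In the form
\begin{equation}
\label{equ:euler}
E-x^{2}E'=1+x
\end{equation}
it imposes $E_{0}=E_{1}=1$ and $E_{k+1}=kE_{k}$ ($k\geq1$) on the coefficients
of $E$. Its only solution in $\Cx[[x]]$ is therefore the divergent series
\[ E(x)=1+\sum_{k\geq 1}(k-1)!\,x^{k}. \]
Equations of this type govern the normalization of saddle-nodes \cite{MR82}.
We use (\ref{equ:euler}) to show that conjugations between diffeomorphisms can
be forced to diverge in the direction of the fixed points set.

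\subsection{Formal conjugations along the fixed points set}
Let $\diff{n}$ be the group of germs of analytic diffeomorphism at
$0\in\Cx^{n}$ and let $\diffh{n}$ be the group of formal ones. Let $\gamma$ be
a germ of analytic set with ideal $I(\gamma)$. An element of $\diffh{n}$ is
{\it transversally formal} (t.f.) along $\gamma$ if each of its components can
be written as $\sum_{k\geq0}c_{k}$, where $c_{k}$ is a convergent element of
$I(\gamma)^{k}$. Our goal is a simple proof of the following result of
Rib\'on \cite{Rib12}.

\begin{main}
For every $n\geq2$ there are $\varphi_{1},\varphi_{2}\in\diff{n}$ such that
the equation $\hs\circ\varphi_{1}=\varphi_{2}\circ\hs$ has solutions
$\hs\in\diffh{n}$, and none of them is t.f. along $Fix(\varphi_{1})$.
\end{main}

In coordinates $(x,y,w)\in\Cx\times\Cx\times\Cx^{n-2}$ our example is
\begin{equation}
\label{equ:example}
\varphi_{1}=\exp\Big(\frac{y}{1+x}\,Y\Big),\quad
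\varphi_{2}=\exp(yY),\quad\text{where}\quad
Y=x^{2}\frac{\partial}{\partial x}+y\frac{\partial}{\partial y}.
\end{equation}
Sections \ref{sec:formal} and \ref{sec:main} contain the whole proof. For this
pair even the restriction of every conjugation to $Fix(\varphi_{1})$ diverges
(remark \ref{rem:action}). Thus Question 1 of \cite{Rib12}, which asks for a
conjugation with convergent restriction and is answered there positively for
unfoldings, has a negative answer for general germs.

\subsection{Unfoldings}
The examples in \cite{Rib12}, unlike (\ref{equ:example}), are {\it unfoldings}
of one dimensional tangent to the identity germs: they preserve all the
coordinates other than $x$, which we call parameters. The Main Theorem does not
ask for this property, but it can also be obtained by elementary means.
Consider the functions
\[ \text{(I)}\ \ f=x^{a}(x-y)^{b}\ \text{ on }\Cx^{2},\qquad
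   \text{(II)}\ \ f=(z-xy)^{c}\ \text{ on }\Cx^{3}, \]
where $a,b,c$ are positive integers. Let ${\mathcal D}_{f}$ be the set of
unfoldings $\psi$ such that $(x\circ\psi-x)/f$ is a unit. A formal
diffeomorphism $\hs$ is {\it normalized} if it preserves the parameters and
$x\circ\hs-x\in\sqrt{(f)}$. The next statement contains Theorems 2.1 and 2.2
of \cite{Rib12}.

\begin{teo}
\label{teo:unf}
In both cases there is $\psi\in{\mathcal D}_{f}$ that is conjugated to
$\exp(f\partial/\partial x)$ by a normalized formal diffeomorphism, but not by
a normalized one that is t.f. along $f=0$. Moreover, for every $n\geq2$ the
germs in the Main Theorem can be chosen to be unfoldings.
\end{teo}

\subsection{Outline of the proofs}
The original proof of the Main Theorem relies on the formal classification of
unfoldings \cite{Rib08}, on a criterion for formal transversality and on the
existence of divergent infinitesimal generators. The divergence is then passed
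on to the conjugations by means of potential theory, the uniform boundedness
principle and estimates for Hilbert matrices; see \cite{Rib09} for a related
use of this scheme. None of these tools is needed for (\ref{equ:example}).
We write down one conjugation, and we observe that every conjugation $\hs$
satisfies $\partial_{y}(y\circ\hs)(x,0,0)=1/E(x)$.

The ingredients of the example are known. Vector fields of the form
$p(x)y\,\partial_{x}+q(x)y^{2}\partial_{y}$ are geodesic fields of meromorphic
connections. Ours have an irregular singularity. Such singularities were
classified formally by Abate and Tovena \cite[Theorem 8.1]{AT11} and studied
analytically by Buff, Ch\'eritat and Tahar \cite{BCT25}. Our conjugation
follows the flow of $Y$ for the time $-\log E(x)$. Conjugating proportional
vector fields by a flow with variable time is a standard device, used for
saddle-nodes by Teyssier \cite{Tey03}. What we add is the application to
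formal transversality.

Theorem \ref{teo:unf} is proved in sections \ref{sec:fam} and \ref{sec:op}.
There we take from \cite{Rib12} the obstruction to formal transversality and
the use of polynomial families, an idea that goes back to Ilyashenko
\cite{Ily79} and P\'erez-Marco \cite{PM01}. Rib\'on studies the first variation
of the obstruction at a germ with divergent generator. We compute instead the
second variation at $\exp(f\partial/\partial x)$. Its relevant coefficients are
Bernoulli numbers times integrals of squares, so they are easy to bound from
below.

\section{Formal properties of time one maps}
\label{sec:formal}
We denote by $\exp(X)$ the time one map of a vector field $X$, and we write
$\hs^{*}H=H\circ\hs$ for a formal power series $H$. The following fact is
classical.

\begin{lem}
\label{lem:exp}
Let $X_{1},X_{2}$ be germs of analytic vector field that vanish at
$0\in\Cx^{n}$ and have nilpotent linear parts. Then $\hs\in\diffh{n}$ satisfies
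$\hs\circ\exp(X_{1})=\exp(X_{2})\circ\hs$ if and only if
$X_{1}(H\circ\hs)=X_{2}(H)\circ\hs$ for every formal series $H$. It is enough
to check this when $H$ is a coordinate.
\end{lem}
\begin{proof}
On the finite dimensional space of $k$-jets of functions, $X_{j}$ acts as a
nilpotent operator and $\exp(X_{j})^{*}=e^{X_{j}}$. The exponential is
injective on nilpotent operators, since the logarithm series inverts it. Hence
$\hs^{*}e^{X_{2}}(\hs^{*})^{-1}=e^{X_{1}}$ is equivalent to
$\hs^{*}X_{2}(\hs^{*})^{-1}=X_{1}$, for every $k$. The last assertion is the
chain rule.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}
Let $\varphi_{1},\varphi_{2}$ be given by (\ref{equ:example}) and put
$X=yY/(1+x)$. The field $X$ vanishes on $y=0$. Since $X(y)=y^{2}/(1+x)$ and
$X^{k}(y)\in(y^{k+1})$, the function $y\circ\varphi_{1}-y$ is $y^{2}$ times a
unit. Thus $Fix(\varphi_{1})=\{y=0\}$.

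Write $\hs\in\diffh{n}$ as $(A,B,C)$, where $C$ stands for the last $n-2$
components. By lemma \ref{lem:exp} we have
$\hs\circ\varphi_{1}=\varphi_{2}\circ\hs$ if and only if
\begin{equation}
\label{equ:conj}
X(A)=A^{2}B,\qquad X(B)=B^{2},\qquad X(C)=0.
\end{equation}

\medskip\noindent{\it There is a formal conjugation.}
Consider the tangent to the identity map
\[ (A,B,C)=\Big(\frac{x}{1+x\log E(x)},\ \frac{y}{E(x)},\ w\Big). \]
Using $1/A=1/x+\log E$ and (\ref{equ:euler}) we get
\[ Y(A)=A^{2}\,\frac{E-x^{2}E'}{E}=A^{2}\,\frac{1+x}{E},\qquad
   Y(B)=B\,\frac{E-x^{2}E'}{E}=B\,\frac{1+x}{E}, \]
and $Y(C)=0$. Multiplying by $y/(1+x)$ gives (\ref{equ:conj}).

\medskip\noindent{\it No formal conjugation is t.f. along $y=0$.}
Let $(A,B,C)\in\diffh{n}$ be any solution of (\ref{equ:conj}). Since $y$ divides
$X(B)=B^{2}$, we have $B=yU$ for a formal series $U$. The linear part of $B$ is
not zero, so $U(0)\neq0$. The equation $X(B)=B^{2}$ becomes
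$U+Y(U)=(1+x)U^{2}$. Hence $u(x)=U(x,0,0)$ satisfies
\[ u+x^{2}u'=(1+x)u^{2}. \]
After division by $u^{2}$, this says that $1/u$ solves (\ref{equ:euler}).
Therefore
\[ \frac{\partial B}{\partial y}(x,0,0)=u(x)=\frac{1}{E(x)} \]
diverges. If $B$ were a sum $\sum_{k\geq0}c_{k}$ of convergent series
$c_{k}\in(y^{k})$, this derivative would be
$\partial_{y}(c_{0}+c_{1})(x,0,0)$, which converges. The Main Theorem is
proved. \qed

\begin{rem}
\label{rem:action}
The series $A_{0}(x)=A(x,0,0)$ also diverges for every conjugation. Indeed
$Y(C)=0$ gives $\partial_{x}C(x,0,0)=0$, and $B=yU$ gives
$\partial_{x}B(0)=0$. Thus $A_{0}'(0)\neq0$, by invertibility. Dividing the
first equation of (\ref{equ:conj}) by $y$ and setting $y=0$, $w=0$, we find
$E=(1+x)A_{0}^{2}/(x^{2}A_{0}')$. So $E$ would converge if $A_{0}$ did.
\end{rem}

\section{Polynomial families of unfoldings}
\label{sec:fam}
The rest of the paper concerns only theorem \ref{teo:unf}. Let $f$ be as in (I)
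or (II) and let $R$ be the corresponding ring of formal power series. We give
weight $1$ to $x,y$ and weight $2$ to $z$, so that $f$ is homogeneous of weight
at least $2$. The operators $D=f\partial_{x}$ and $L:H\mapsto\partial_{x}(fH)$
raise weights, and $D^{k}=fL^{k-1}\partial_{x}$ for $k\geq1$.

For $\tau\in R$ let $\Phi_{\tau}$ be the formal map
$q\mapsto\exp(\tau(q)D)(q)$. Taylor's formula and the group law of the flow give
\begin{equation}
\label{equ:flow}
H\circ\Phi_{\tau}=\sum_{k\geq0}\frac{\tau^{k}}{k!}D^{k}H,\qquad
\Phi_{\alpha}\circ\Phi_{\tau}=\Phi_{\tau+\alpha\circ\Phi_{\tau}}.
\end{equation}
Since $f\circ\exp(sD)=f\,\partial_{x}(x\circ\exp(sD))$, we also have
\begin{equation}
\label{equ:G}
x\circ\Phi_{\tau}=x+f\,G(\cdot,\tau),\qquad
G(q,t)=\int_{0}^{t}\partial_{x}(x\circ\exp(sD))(q)\,ds.
\end{equation}
The function $G$ is analytic near $\{0\}\times\Cx$ and $G(0,t)=t$.
In particular $\Phi_{\tau}$ is a normalized formal diffeomorphism.

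Put $h=1$ in case (I) and $h=\sum_{j\geq0}x^{2^{j}}$ in case (II). We define
\[ g=fh,\qquad \psi_{\lambda}=\Phi_{1+\lambda g}\qquad(\lambda\in\Cx). \]
Then $\psi_{0}=\exp(D)$, and $\psi_{\lambda}\in{\mathcal D}_{f}$ by
(\ref{equ:G}).

\begin{lem}
\label{lem:alpha}
There is $\alpha_{\lambda}=\lambda\beta_{1}+\lambda^{2}\beta_{2}+\cdots\in R$,
whose coefficients of weight $N$ are polynomials in $\lambda$ of degree at most
$N$, such that
\begin{equation}
\label{equ:hom}
\alpha_{\lambda}\circ\psi_{\lambda}-\alpha_{\lambda}=-\lambda g.
\end{equation}
Moreover
$\Phi_{\alpha_{\lambda}}\circ\psi_{\lambda}=\psi_{0}\circ\Phi_{\alpha_{\lambda}}$.
\end{lem}
\begin{proof}
Divided by $f$, equation (\ref{equ:hom}) reads
\[ (Id+W)\,\partial_{x}\alpha_{\lambda}=-\lambda h,\qquad
W=\lambda g+\sum_{k\geq2}\frac{(1+\lambda g)^{k}}{k!}L^{k-1}. \]
The coefficient of $\lambda^{j}$ in $W$ raises weights by at least $\max(1,j)$.
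So we can take
$\alpha_{\lambda}=-\lambda\int_{0}^{x}\sum_{k\geq0}(-W)^{k}h\,dx$.
By (\ref{equ:flow}) and (\ref{equ:hom}) both compositions in the statement are
equal to $\Phi_{1+\alpha_{\lambda}}$.
\end{proof}

We define a linear operator $J:R\to\Cx[[y]]$ by
\[ \text{(I)}\ \ J\alpha=\alpha(y,y)-\alpha(0,y),\qquad
   \text{(II)}\ \ J\alpha=\sum_{N\geq0}\alpha_{N+1,N}\,y^{N}, \]
where $\alpha(x,y,xy)=\sum\alpha_{j,k}x^{j}y^{k}$ in case (II). These formulas
are adapted from the operators $S_{a,b}$ and $T_{c}$ of \cite{Rib12}. The
operator $J$ preserves convergence. It vanishes on the multiples of $f$ and on
the series that do not depend on $x$.

\begin{pro}
\label{pro:obs}
If a normalized $\hs$ is t.f. along $f=0$ and
$\hs\circ\psi_{\lambda}=\psi_{0}\circ\hs$, then $J\alpha_{\lambda}$ converges.
\end{pro}
\begin{proof}
The map $\rho=\hs\circ\Phi_{\alpha_{\lambda}}^{-1}$ commutes with $\psi_{0}$, so
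$\rho^{*}$ commutes with $D$ by lemma \ref{lem:exp}. Since $\rho$ is normalized,
its linear part is unipotent. We use the classical fact that in this situation
$Z=\sum_{k\geq1}(-1)^{k-1}(\rho^{*}-Id)^{k}/k$ is a formal vector field with
$e^{Z}=\rho^{*}$ (see for instance \cite[section 2]{Rib09}). It annihilates the
parameters and commutes with $D$. Hence $Z=\kappa D$, where $\kappa=Z(x)/f$
satisfies $\partial_{x}\kappa=0$. No irreducible factor $\ell$ of $f$ divides
$\partial_{x}\ell$, so a pole of $\kappa$ along $\ell=0$ would be a pole of
$\partial_{x}\kappa$. Thus $\kappa\in R$ and $\rho=\Phi_{\kappa}$. By
(\ref{equ:flow}) we get $\hs=\Phi_{\tau}$ with $\tau=\alpha_{\lambda}+\kappa$.

As $\hs$ is t.f., the series $fG(\cdot,\tau)=x\circ\hs-x$ is congruent modulo
$f^{2}$ to a convergent one. Then $G(\cdot,\tau)$ is congruent modulo $f$ to a
convergent series. The same holds for $\tau$, because $(q,t)\mapsto(q,G(q,t))$
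has an analytic inverse near $(0,\tau(0))$. Therefore
$J\alpha_{\lambda}=J\tau$ converges.
\end{proof}

The next proposition is proved in section \ref{sec:op}.

\begin{pro}
\label{pro:div}
The series $J\beta_{2}$ diverges.
\end{pro}

\begin{proof}[Proof of theorem \ref{teo:unf}]
By lemma \ref{lem:alpha} we have $J\alpha_{\lambda}=\sum Q_{N}(\lambda)y^{N}$,
where $Q_{N}$ is a polynomial of degree at most $2N+1$. Suppose that this series
converges for every $\lambda$. Then the closed sets
\[ \{\lambda:|Q_{N}(\lambda)|\leq K^{N+1}\ \text{for all}\ N\},\qquad
   K\in{\mathbb N}, \]
cover $\Cx$, and one of them contains a disc by Baire's theorem. Expand $Q_{N}$
at the center of this disc. Cauchy's inequalities and the bound on the degree
show that $Q_{N}''(0)$ grows at most exponentially in $N$. This contradicts
proposition \ref{pro:div}. Hence $J\alpha_{\lambda}$ diverges for some
$\lambda$, and $\psi=\psi_{\lambda}$ satisfies the first assertion by lemma
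\ref{lem:alpha} and proposition \ref{pro:obs}.

For the second assertion, choose such a $\lambda$ for $f=x(x-y)^{2}$ and extend
all the maps to $\Cx^{n}$ by the identity in $w\in\Cx^{n-2}$. Suppose that
$\hs\in\diffh{n}$ is t.f. along $f=0$ and
$\hs\circ\psi_{\lambda}=\psi_{0}\circ\hs$. The map
$(A,B,C)=\hs\circ\Phi_{\alpha_{\lambda}}^{-1}$ commutes with $\psi_{0}$. By
lemma \ref{lem:exp}, $B$ and $C$ do not depend on $x$, so $\partial_{x}A$ is a
unit, and
\[ x(x-y)^{2}\,\partial_{x}A=A(A-B)^{2}. \]
Unique factorization gives $(A)=(x)$ and $(A-B)=(x-y)$. Dividing by $x$ and
setting $x=0$ we get $B^{2}=y^{2}$. Since $-Id$ commutes with $\psi_{0}$, we can
replace $\hs$ with $-\hs$ if necessary and assume $B=y$. Then $x$ and $x-y$
divide $A-x$. It follows that the first two components of $\hs$, restricted to
$w=0$, form a normalized t.f. conjugation in dimension $2$. This contradicts the
first assertion.
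\end{proof}

\section{The operator $J$}
\label{sec:op}
\begin{proof}[Proof of proposition \ref{pro:div}]
By (\ref{equ:flow}), the terms in $\lambda$ and $\lambda^{2}$ of (\ref{equ:hom})
are
\[ (e^{D}-1)\beta_{1}=-g,\qquad (e^{D}-1)\beta_{2}=-g\,De^{D}\beta_{1}. \]
Write $se^{s}/(e^{s}-1)=\sum t_{k}s^{k}$. Then
$(e^{D}-1)\beta_{2}=g\sum t_{k}D^{k}g$. The left hand side is
$f\partial_{x}(\beta_{2}+r)$, where $r=\sum_{k\geq1}D^{k}\beta_{2}/(k+1)!$ is a
multiple of $f$. We divide by $f$, integrate and apply $J$ to obtain
\begin{equation}
\label{equ:second}
J\beta_{2}=\sum_{k\geq0}t_{k}\,J\Big(\int_{0}^{x}h\,D^{k}(fh)\,dx\Big).
\end{equation}

Let $F(x)$ be the polynomial obtained by setting the parameters equal to $1$ in
$f$. Let $d=\deg F$ and $\delta=F\partial_{x}$. Given a power $m$ of $2$, put
\[ \text{(I)}\ \ p=1,\ N=d+1+2m(d-1),\qquad
   \text{(II)}\ \ p=x^{m},\ N=c(2m+1). \]
We claim that the coefficient of $y^{N}$ in $J\beta_{2}$ is $t_{2m}I_{m}$, where
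\[ I_{m}=\int_{0}^{1}p\,\delta^{2m}(Fp)\,dx. \]
In case (I) this holds because $d\geq2$ and, by homogeneity, the $k$-th term of
(\ref{equ:second}) is $t_{k}\,y^{d+1+k(d-1)}\int_{0}^{1}\delta^{k}F\,dx$. In
case (II) the function $f$ is homogeneous both in $(x,z)$ and in $(y,z)$. So the
restriction of $\int_{0}^{x}x^{i}D^{k}(fx^{j})\,dx$ to $z=xy$ is
\[ \Big(\int_{0}^{1}x^{i}\delta^{k}(Fx^{j})\,dx\Big)\,
   x^{c(k+1)+i+j-k+1}\,y^{c(k+1)}. \]
This monomial is $x^{N+1}y^{N}$ exactly when $k=2m=i+j$. The exponents $i,j$
occurring in $h$ are powers of $2$, as is $2m$, and this forces $i=j=m$. The
claim follows.

Let $P=\delta^{m}(Fp)$. The polynomials $\delta^{j}(Fp)$ vanish at $0$ and $1$
for $j<m$. On $(0,1)$ the sign of $F$ is constant and $|F|\leq1$. Thus $m$
integrations by parts give
\[ |I_{m}|=\int_{0}^{1}\frac{P^{2}}{|F|}\,dx\geq\int_{0}^{1}P^{2}\,dx. \]
The operator $\delta$ sends a leading term $x^{l}$ to $\pm l\,x^{l+d-1}$. Hence
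$P$ has degree $M\leq(m+1)d$. Its leading coefficient is, up to sign, the
product of the degrees of $\delta^{j}(Fp)$ for $0\leq j<m$. The $j$-th of these
degrees is at least $j+1$ in both cases, so the product is at least $m!$.

The Legendre polynomial of degree $M$ for $[0,1]$ is orthogonal to all
polynomials of lower degree. It has leading coefficient $\binom{2M}{M}$ and
squared norm $1/(2M+1)$. Projecting $P$ on it we get
\[ |I_{m}|\geq\frac{(m!)^{2}}{(2M+1)\binom{2M}{M}^{2}}
   \geq\frac{(m!)^{2}}{48^{(m+1)d}}. \]
Finally $|t_{2m}|=2\zeta(2m)(2\pi)^{-2m}\geq(2\pi)^{-2m}$ by Euler's formula for
the Bernoulli numbers. Since $N$ grows linearly with $m$, we conclude that
$|t_{2m}I_{m}|^{1/N}\to\infty$ as $m\to\infty$. So $J\beta_{2}$ diverges.
\end{proof}

\end{document}
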